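\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\Fqq}{\mathbb{F}_{q^2}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Alb}{\mathbf{Alb}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Jac}{\mathbf{Jac}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\bar q}}
\newcommand{\parref}[1]{\textbf{\ref{#1}}}
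\newcommand{\para}[1]{\subsection{#1}\textbf{---}\;}

\title{\(q\)-bic hypersurfaces, seen from a Hermitian plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng proved that the Albanese variety of the scheme of \(m\)-planes in a smooth
\((2m+1)\)-dimensional \(q\)-bic hypersurface maps by a purely inseparable
isogeny onto the intermediate Jacobian of the hypersurface. I give a short
proof, which also constructs the intermediate Jacobian and uses neither
Deligne--Lusztig theory nor any computation of intersection multiplicities.
A single Hermitian \(m\)-plane cuts the Fano scheme into affine pieces, and
projection from it turns an open part of the hypersurface into an affine space
bundle after one Frobenius base change. The same pieces yield the connectedness
and the Betti numbers of the Fano scheme, and all three main theorems of Cheng's
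paper are recovered.
\end{abstract}
\maketitle

\section*{Introduction}
Let \(q\) be a power of a prime \(p\), and let \(\kk\) be a field containing
\(\Fqq\). A \emph{\(q\)-bic hypersurface} over \(\kk\) is one of the form
\[
X = \mathrm{V}\Big(\sum\nolimits_{i,j=0}^n a_{ij}x_i^qx_j\Big) \subset \PP^n .
\]
Cheng studies the linear spaces on such hypersurfaces in \cite{Cheng}, and his
work culminates in an analogue of the theorem of Clemens and Griffiths \cite{CG}
on cubic threefolds. My purpose is to give a much shorter proof of that
analogue, together with the two theorems that precede it. The three statements
below are Cheng's; it is the proofs that are offered here.

The first concerns planes of every dimension. Connectedness and irreducibility
are always meant geometrically.

\begin{IntroTheorem}\label{thm-A}
Let \(0 \leq r < n/2\), set \(\delta = (r+1)(n-2r-1)\), and let \(\FF\) be the
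Fano scheme of \(r\)-planes in \(X\). Then:
\begin{enumerate}
\item \(\FF\) is nonempty, and its components have dimension at least \(\delta\);
\item \(\FF\) is smooth of dimension \(\delta\) at \([P]\) if and only if \(P\)
misses the singular locus of \(X\); and
\item \(\FF\) is connected if \(n \geq 2r+2\).
\end{enumerate}
So for smooth \(X\), the scheme \(\FF\) is smooth of dimension \(\delta\), and
irreducible if \(\delta > 0\). For such \(X\), moreover:
\begin{enumerate}
\setcounter{enumi}{3}
\item \(\omega_\FF \cong \sO_\FF((r+1)(q+1)-(n+1))\) in the Pl\"ucker
polarization; and
\item \(\FF_{\bar\kk}\) is a disjoint union of generalized Deligne--Lusztig
varieties for the unitary group \(\mathrm{U}_{n+1}(q)\).
\end{enumerate}
\end{IntroTheorem}

The other two concern the largest planes in a smooth hypersurface of odd
dimension. Put \(\bar q = -q\) and \([a]_{\bar q} = (1-\bar q^a)/(1-\bar q)\),
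form Gaussian binomial coefficients from these, and write
\([2i+1]_{\bar q}!! = [1]_{\bar q}[3]_{\bar q}\cdots[2i+1]_{\bar q}\).

\begin{IntroTheorem}\label{thm-B}
Let \(\FF\) be the scheme of \(m\)-planes in a smooth \(q\)-bic
\(X \subset \PP^{2m+2}\). Then \(\FF\) is a smooth irreducible projective
variety of dimension \(m+1\), of general type unless \((m,q) = (0,2)\). It
receives a dominant purely inseparable rational map of degree \(q^{m(m+1)}\)
from a complete intersection \(Z \subset \PP^{2m+2}\) which, in suitable
coordinates over \(\bar\kk\), has the equations
\[
\sum\nolimits_{j=0}^{2m+2} x_j^{q^{2i+1}+1} = 0 \qquad (0 \leq i \leq m).
\]
Its \'etale Betti numbers, for \(0 \leq k \leq 2m+2\), are
\[
b_k(\FF) =
\bar q^{\binom{2m+3-k}{2}}\gauss{2m+2}{k} +
\sum_{i=0}^{m-\lceil k/2\rceil}
(1-\bar q)^{i+1}\,\bar q^{\binom{2m+1-2i-k}{2}}\,[2i+1]_{\bar q}!!\,
\gauss{2m+3}{2i+2}\gauss{2m-2i}{k}.
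\]
\end{IntroTheorem}

The exception, which is left implicit in \cite{Cheng}, is necessary: in that
case \(\FF = X\) is a plane cubic. In the last and principal statement, the
intermediate Jacobian \(\Ab_X^{m+1}\) is the algebraic representative for cycles
of codimension \(m+1\): see \parref{algrep}.

\begin{IntroTheorem}\label{thm-C}
Keep the notation of Theorem \ref{thm-B}, with \(\kk\) algebraically closed.
Then \(\Ab_X^{m+1}\) exists, and the homomorphism
\[
\mathbf{L}_* \colon \Alb_\FF \to \Ab_X^{m+1}
\]
induced by the universal \(m\)-plane \(\mathbf{L} \subset \FF \times X\) is a
purely inseparable isogeny. Both abelian varieties are supersingular of
dimension \(\frac12\bar q[2m+2]_{\bar q}\).
\end{IntroTheorem}

Here is the idea. Over \(\bar\kk\), a smooth \(q\)-bic has a natural
\(\Fqq\)-structure, whose rational planes are called \emph{Hermitian}. Fix a
Hermitian \(m\)-plane \(P_0 \subset X\). The \(m\)-planes through a Hermitian
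hyperplane of \(P_0\) form a smooth \(q\)-bic curve; let \(C\) be the disjoint
union of these curves, and let \(Y \subset X\) be the locus swept out by their
planes. Theorem \ref{thm-C} comes from two observations.

First, sorting \(m\)-planes by their intersection with \(P_0\) cuts \(\FF\) into
affine pieces, and those of dimension at most one make up the image of \(C\).
This forces every divisor on \(\FF\) to meet that image, so that
\(\Jac_C \to \Alb_\FF\) is surjective.

Second, projection from \(P_0\) makes \(X \setminus Y\) into an
\(\AAA^{m+1}\)-bundle after a Frobenius base change. Thus \(X \setminus Y\) has
no cohomology in degree \(2m+1\) and, up to \(p\)-power torsion, no
\(m\)-cycles. It follows that \(\Jac_C \to \Ab_X^{m+1}\) is bijective on points.
Since this map factors through \(\Alb_\FF\), the theorem follows.

\medskip
\noindent\textbf{Relations with other works. --- }
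In \cite{Cheng}, Theorem \ref{thm-C} depends on the Betti numbers of Theorem
\ref{thm-B}, hence on Lusztig's work on Coxeter varieties \cite{Lusztig}; on
Fakhruddin's theorem \cite{Fakhruddin} for the existence and dimension of
\(\Ab_X^{m+1}\); and on a study of incidence divisors in \(\FF\), which
identifies a certain endomorphism of \(\Jac_C\) as multiplication by \(q^{2m}\).
None of these is used here. I keep Cheng's curve \(C\) and his endomorphism, but
need only know that the latter is injective on points. I also keep his
construction of \(Z\), without the towers of blowups, and the tangent space
computation found both there and in \cite[Appendix A.1]{LTXZZ}. That
\(m\)-planes meet \(P_0\) in Hermitian planes is due to Cheng, and is reproved
in \parref{cells} by a dimension count. For threefolds, see also
\cite{Thesis, Ciurca}.

Several other ideas have earlier sources. Cutting Deligne--Lusztig varieties by
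Bruhat cells goes back to \cite{Lusztig}, see also \cite{DM}; Lusztig's paper is
also the source of the idea of determining a point count from the absence of
points over small fields. The stratification by largest Hermitian subspace and
the cyclic structure of its strata are in Vollaard's \cite{Vollaard}, and Muller
\cite{Muller} combines them with \cite{Lusztig} to find the cohomology of
\(\FF\) as a representation. The Frobenius base change in \parref{bundle} is
modelled on Shioda's unirationality argument \cite{Shioda}, and the construction
of \(\Ab_X^{m+1}\) is an easy case of Saito's maximality argument \cite{Saito}.
In even dimension, counterparts of \parref{chow} and \parref{cohomology} for the
lattice spanned by the linear cycles are obtained by other methods in
\cite{Shimada, Harashita}.

No result of \cite{Cheng} is assumed below. The outside tools are the formal
properties of Chow groups \cite{Fulton} and of \'etale cohomology \cite{Milne},
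Zariski's connectedness theorem, and, for the Betti numbers alone, the Weil
conjectures. Deligne--Lusztig varieties appear only in Theorem \ref{thm-A}(v).

\medskip
\noindent\textbf{Outline. --- }
The linear algebra is collected in \S\parref{section-setup}. The affine pieces
are constructed in \S\parref{section-cells}, where Theorem \ref{thm-A} is proved.
Theorems \ref{thm-B} and \ref{thm-C} are proved in \S\parref{section-cyclic} and
\S\parref{section-jacobian}, which are independent of each other.

\section{Setup}\label{section-setup}
This Section recalls the form attached to \(X\), the local structure of the Fano
schemes, and the one fact needed about \(q\)-bic curves. Write \(\PP V\) for the
space of lines in \(V\). A superscript \([i]\) raises the entries of a vector or
matrix to the power \(q^i\), and denotes the corresponding Frobenius pullback of
a vector bundle.

\para{Forms}\label{forms}
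Let \(V = \kk^{n+1}\) and \(M = (a_{ij})\). The \emph{\(q\)-bic form}
\(\beta(u,v) = {}^tu^{[1]}Mv\) is \(q\)-linear in \(u\) and linear in \(v\), and
\(X\) has the equation \(\beta(v,v) = 0\). For a subspace \(U\), set
\[
U^\perp = \{v \in V : \beta(U,v) = 0\},
\]
and call \(U\) \emph{isotropic} if \(U \subseteq U^\perp\). Call \(\beta\)
\emph{nonsingular} if \(M\) is invertible. In that case, the orbit map
\(g \mapsto {}^tg^{[1]}Mg\) on \(\mathbf{GL}_V\) has bijective differential
\(\xi \mapsto M\xi\) at the identity, so the orbit of \(\beta\) is open in the
space of all forms. Hence \emph{any two nonsingular forms on \(V\) are
isomorphic over \(\bar\kk\)}. This is Lang's argument \cite{Lang}.

\para{Fano schemes}\label{fano}
On the span of \(u_0,\ldots,u_r\), the equation of \(X\) becomes
\(\sum \beta(u_i,u_j)t_i^qt_j\), and the monomials here are distinct. So the
Fano scheme \(\FF\) parameterizes isotropic subspaces of dimension \(r+1\). In
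the Grassmannian \(\mathbf{G}\), with tautological subbundle \(\mathcal{S}\), it
is the zero scheme of the section of
\((\mathcal{S}^{[1]} \otimes \mathcal{S})^\vee\) given by \(\beta\).

\begin{Lemma}\label{local}
The dimension bound in Theorem \ref{thm-A}\textup{(i)} holds, as do parts
\textup{(ii)} and \textup{(iv)}. Moreover, \(X\) is smooth if and only if
\(\beta\) is nonsingular.
\end{Lemma}

\begin{proof}
The bound holds as \(\dim\mathbf{G} - (r+1)^2 = \delta\). For (ii), work over
\(\bar\kk\), and let \(N = \{u \in V : \beta(u,V) = 0\}\). Since
\(\epsilon^q = 0\) in the dual numbers,
\(\beta(u + \epsilon w, u' + \epsilon w') = \epsilon\beta(u,w')\) for \(u,u'\)
in an isotropic subspace \(U\). The tangent space of \(\FF\) at \([U]\) is
therefore \(\Hom(U,U^\perp/U)\), of dimension
\(\delta + (r+1)\dim(U \cap N)\). By the bound, \(\FF\) is smooth of dimension
\(\delta\) at \([U]\) exactly when \(U \cap N = 0\). The case \(r = 0\) says that
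the singular locus of \(X\) is \(\PP N\), which gives (ii) and the last
assertion. Finally, (iv) is adjunction, because
\(\omega_{\mathbf{G}} = \sO(-n-1)\) and
\(\det(\mathcal{S}^{[1]} \otimes \mathcal{S})^\vee = \sO((r+1)(q+1))\).
\end{proof}

\para{Hermitian subspaces}\label{hermitian}
For \(\beta\) nonsingular, \(\phi(v) = M^{-1}\,{}^tM^{[1]}v^{[2]}\) defines the
unique map \(V \to V\) such that
\[
\beta(u,\phi v) = \beta(v,u)^q \quad\text{for all } u,v.
\]
It is \(q^2\)-linear and is given by polynomials over \(\kk\). The variety \(Z\)
and its map to \(\FF\) will be defined through \(\phi\), and everything else
that remains to be proved is geometric. So \emph{from now on, \(\kk\) is
algebraically closed}.

Then \(\phi\) is bijective, and the identity above gives
\[
\beta(\phi u,\phi v) = \beta(u,v)^{q^2}, \qquad
U^{\perp\perp} = \phi U, \qquad
U + \phi U \subseteq U^\perp \;\text{ for \(U\) isotropic}.
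\]
A subspace \(K\) is \emph{Hermitian} if \(\phi K = K\). By \parref{forms}, there
are coordinates in which \(M = {}^tM^{[1]}\). In any such, \(M\) is a Hermitian
matrix over \(\Fqq\) and \(\phi(v) = v^{[2]}\), so the Hermitian subspaces are
the finitely many subspaces defined over \(\Fqq\). For these, left and right
orthogonals agree. Recall also that a Hermitian form over \(\Fqq\) is determined
up to isomorphism by its dimension and rank.

The next fact is classical.

\begin{Lemma}\label{curve}
The \(q^2\)-Frobenius \(\phi\) of a smooth \(q\)-bic curve acts as \(-q\) on its
Jacobian. So the Jacobian is supersingular of dimension \(q(q-1)/2\) and has no
points of order \(p\), and the curve has \(q^{2s} - q(q-1)\bar q^s + 1\) points
over \(\mathbb{F}_{q^{2s}}\).
\end{Lemma}

\begin{proof}
Let \([v]\) be a point of the curve which is not Hermitian. On the line through
\([v]\) and \([\phi v]\), which the curve does not contain, the equation is
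\[
\beta(av + b\phi v, av + b\phi v) = \beta(\phi v,v)\,ab^q .
\]
So \(q[v] + [\phi v]\) is a line section. Differences of such points generate
the Jacobian, whence \(\phi = -q\) there. The rest follows, since \(\phi\) is
injective on points and the curve has genus \(q(q-1)/2\).
\end{proof}

\section{Cells and connectedness}\label{section-cells}
The aim of this Section is to cut the scheme of \(m\)-planes in a smooth
\(q\)-bic of dimension \(2m+1\) into affine pieces, and to deduce Theorem
\ref{thm-A}.

\para{Coordinates}\label{coordinates}
For \(d \geq 0\), give \(V = \kk^d \oplus \kk^d \oplus \kk\) the coordinates
\((x,y,z)\) and the nonsingular form with equation
\[
\sum\nolimits_{i=1}^d (x_i^qy_i + x_iy_i^q) + z^{q+1}.
\]
Let \(\FF(d)\) be the scheme of isotropic \(d\)-dimensional subspaces. It is
defined over \(\Fqq\), and is smooth of pure dimension \(d\) by \parref{local}.
Thus \(\FF(0)\) is a point, \(\FF(1)\) is a smooth \(q\)-bic curve, and by
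\parref{forms}, \(\FF(m+1)\) is the scheme in Theorems \ref{thm-B} and
\ref{thm-C}. Fix the Hermitian isotropic subspace
\[
W = \{y = z = 0\}, \quad\text{for which}\quad W^\perp = \{y = 0\}.
\]

Let \(K\) be a Hermitian isotropic subspace of dimension \(d-j\). Isotropic
subspaces containing \(K\) lie in \(K^\perp\), and \(K^\perp/K\) inherits a
nonsingular form of dimension \(2j+1\), Hermitian over \(\Fqq\). So
\(U \mapsto U/K\) identifies the closed subvariety \(\{U \supseteq K\}\) of
\(\FF(d)\) with \(\FF(j)\), over \(\Fqq\). If \(K \subseteq W\), this may be
done so that \(W/K\) becomes the new \(W\): use \(\mathrm{GL}_d(\Fqq)\), acting
by \((gx, ({}^tg^{[1]})^{-1}y, z)\), to make \(K\) a coordinate subspace.

\begin{Proposition}\label{cells}
For every \([U] \in \FF(d)\), the subspace \(U \cap W\) is Hermitian. For a
Hermitian \(K \subseteq W\) of codimension \(j\), the \emph{cell}
\(\Omega_K = \{[U] : U \cap W = K\}\) is isomorphic over \(\Fqq\) to
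\[
\Omega(j) = \big\{(A,b) \in \mathrm{Mat}_{j \times j} \times \AAA^j :
a_{il} + a_{li}^q + b_i^qb_l = 0 \text{ for all } i,l\big\}.
\]
In particular, it is affine of pure dimension \(j\).
\end{Proposition}

\begin{proof}
Let \(K = U \cap W\). The equation restricts to \(z^{q+1}\) on \(W^\perp\), so
\(U \cap W^\perp = K\) too, and \(U + W^\perp\) has codimension \(\dim K\) in
\(V\). Its orthogonal \(U^\perp \cap W\) thus has dimension \(\dim K\). This
orthogonal contains both \(K\) and \(\phi K\) by \parref{hermitian}, so
\(K = \phi K\).

For the rest, \parref{coordinates} reduces to the case \(K = 0\) and \(j = d\).
Then \(\Omega_K\) is the open subset of \(\FF(d)\) on which
\(y \colon U \to \kk^d\) is bijective. Such a \(U\) has a unique basis
\(u_i = (Ae_i,e_i,b_i)\), and
\(\beta(u_i,u_l) = a_{il} + a_{li}^q + b_i^qb_l\).
\end{proof}

\begin{Corollary}\label{meets}
The scheme \(\FF(d)\) is connected, and every nonzero effective divisor on it
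meets a cell of dimension at most \(1\).
\end{Corollary}

\begin{proof}
Let \(D \subseteq \FF(d)\) be closed and nonempty, and take \(K\) maximal such
that \(D\) meets \(\Omega_K\). Then
\(D \cap \Omega_K = D \cap \{U \supseteq K\}\) is both affine and projective,
hence finite. If \(D\) is a connected component, this set is open in
\(\Omega_K\), so \(K = W\) and \(D\) contains \([W]\). If \(D\) is a divisor, it
is locally cut out by one equation, so \(\dim\Omega_K \leq 1\).
\end{proof}

\para{Proof of Theorem \ref{thm-A}}
By \parref{local}, it remains to prove nonemptiness, (iii), and (v). Let \(S\) be
the affine space of all forms on \(V\), zero included, and let
\(I \subset \mathbf{G} \times S\) consist of the pairs \(([U],\beta)\) with
\(U\) isotropic for \(\beta\). This is a vector bundle over \(\mathbf{G}\), so it
is a variety, and it is proper over \(S\). As \(2r+2 \leq n+1\), the nonsingular
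form with equation
\(\sum_{i=0}^r (x_i^qy_i + x_iy_i^q) + \sum_j z_j^{q+1}\) has an isotropic
subspace of dimension \(r+1\). By \parref{forms}, the image of \(I \to S\) is
therefore dense, so it is all of \(S\). This gives nonemptiness.

Suppose \(n = 2r+2\). The geometric generic fibre of \(I \to S\) is
\(\FF(r+1)\), which is smooth and connected by \parref{meets}. Zariski's theorem
\cite[Tag 0AY8]{Stacks} says that a proper surjection from a variety to a normal
variety with geometrically integral generic fibre has connected fibres. So
\(\FF\) is connected for every form. For \(n > 2r+2\), consider the projective
scheme of pairs \(U \subset V'\) with \([U] \in \FF\) and \(\dim V' = 2r+3\). By
the case just treated, it maps to the Grassmannian of all \(V'\) with nonempty
connected fibres. So it is connected, and it surjects onto \(\FF\).

Part (v) is a matter of definitions. The Deligne--Lusztig varieties \cite{DL} of
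the unitary group are the loci of complete flags \((U_i)\) on which all the
numbers \(\dim(U_i \cap U_j^\perp)\) are fixed. The generalized ones partition
\(\mathbf{G}\), and each is the image of one of these loci under
\((U_i) \mapsto U_{r+1}\): see \cite[Theorem 3.1]{He}. Isotropy of \(U_{r+1}\) is
the condition \(\dim(U_{r+1} \cap U_{r+1}^\perp) = r+1\), so each of them lies
either in \(\FF\) or in its complement. \qed

\section{Cyclic planes and Betti numbers}\label{section-cyclic}
This Section proves Theorem \ref{thm-B}. Let \(d = m+1\), and let
\(\FF(d)^\circ \subseteq \FF(d)\) be the locus of subspaces containing no nonzero
Hermitian subspace. Its complement is a finite union of copies of \(\FF(d-1)\) by
\parref{coordinates}, so it is open and dense. Set \(\FF(0)^\circ = \FF(0)\).

\para{The complete intersection}\label{Z}
Put \(h_i(v) = \beta(\phi^iv,v)\). The identities of \parref{hermitian} give
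\begin{equation*}\label{star}\tag{\(\star\)}
\beta(\phi^iv,\phi^jv) =
\begin{cases}
h_{i-j}(v)^{q^{2j}} & \text{if } i \geq j,\\
h_{j-i-1}(v)^{q^{2i+1}} & \text{if } i < j.
\end{cases}
\end{equation*}
So \(Z = \mathrm{V}(h_0,\ldots,h_m) \subset \PP V\) is the locus where
\(v,\ldots,\phi^mv\) span an isotropic subspace. In coordinates with \(M\) the
identity, its equations are those of Theorem \ref{thm-B}. Note that
\emph{if \(\phi^jv\) lies in the span of \(v,\ldots,\phi^{j-1}v\), then this span
is Hermitian, and so contains every \(\phi^iv\).}

Let \(Z^\circ \subseteq Z\) be the open subset where \(v,\ldots,\phi^mv\) are
independent. There, the differentials \(dh_i = \beta(\phi^iv,-)\) are
independent, so \(Z^\circ\) is smooth of dimension \(m+1\). The rest of \(Z\)
lies in finitely many Hermitian planes of dimension at most \(m-1\). Thus \(Z\)
is a complete intersection of dimension \(m+1\) which is smooth in codimension
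\(1\). It is then normal and connected, hence integral. Taking spans defines a
morphism
\[
\kappa \colon Z^\circ \to \FF(d), \qquad
[v] \mapsto \langle v,\phi v,\ldots,\phi^mv\rangle .
\]

\begin{Lemma}\label{cyclic}
The fibre of \(\kappa\) over any \([U] \in \FF(d)^\circ\) is a single point
\([v]\), with length \(q^{m(m+1)}\). Moreover, \(v,\phi v,\ldots,\phi^{2d}v\) is
a basis of \(V\).
\end{Lemma}

\begin{proof}
Both \(U\) and \(\phi U\) are hyperplanes in \(U^\perp\), so
\(U \cap \phi^{-1}U\) has codimension at most \(1\) in \(U\). Translating by
powers of \(\phi^{-1}\) shows that each step of the chain
\[
U \supseteq U \cap \phi^{-1}U \supseteq U \cap \phi^{-1}U \cap \phi^{-2}U
\supseteq \cdots
\]
lowers dimension by at most \(1\). So there is a \(v \neq 0\) with
\(v,\ldots,\phi^mv \in U\). As \(U\) contains no nonzero Hermitian subspace,
these vectors form a basis of \(U\), and \(\phi^dv \notin U\).

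Now \(h_0(v) = \cdots = h_m(v) = 0\). However, \(h_d(v) \neq 0\): otherwise,
\eqref{star} would make \(U + \kk\phi^dv\) an isotropic subspace of dimension
\(d+1\), which is too large. By \eqref{star} again, the functional
\(\beta(\phi^mv,-)\) vanishes on \(\phi^jv\) for \(0 \leq j < 2d\), but not on
\(\phi^{2d}v\). By the remark in \parref{Z}, no \(\phi^jv\) with \(j \leq 2d\)
can lie in the span of its predecessors, so these vectors form a basis of \(V\).

The fibre is the intersection of \(Z^\circ\) with the subscheme of \(\PP U\)
where \(\phi^jw \in U\) for \(1 \leq j \leq m\). Writing
\(w = \sum_{i=0}^m c_i\phi^iv\) gives
\(\phi^jw = \sum_i c_i^{q^{2j}}\phi^{i+j}v\), so this subscheme has ideal
\[
\big(c_i^{q^{2j}} : i+j > m\big) =
\big(c_m^{q^2}, c_{m-1}^{q^4},\ldots,c_1^{q^{2m}}\big).
\]
It is supported at \([v]\), lies in \(Z^\circ\), and has length
\(q^{2+4+\cdots+2m} = q^{m(m+1)}\).
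\end{proof}

Turning to the Betti numbers, say that a scheme over \(\Fqq\) is \emph{counted
by} a polynomial \(f(t)\) if it has \(f(\bar q^s)\) points over
\(\mathbb{F}_{q^{2s}}\) for all \(s \geq 1\).

\begin{Lemma}\label{count-cell}
The cell \(\Omega(j)\) is counted by
\(\sum_H \bar q^{\rank H}\,t^{2j-\rank H}\), where \(H\) runs over the Hermitian
\(j \times j\) matrices over \(\Fqq\). This is monic of degree \(2j\).
\end{Lemma}

\begin{proof}
Let \(E = \mathbb{F}_{q^{2s}}\) and \(t = \bar q^s\), so that \(\#E = t^2\). Let
\(\chi(c) = \exp(2\pi\sqrt{-1}\,\mathrm{Tr}_{E/\mathbb{F}_p}(c)/p)\), and note
that \(\chi(c^q) = \chi(c)\). Orthogonality of characters gives
\[
\#\Omega(j)(E) = (\#E)^{-j^2}\sum_{G,A,b}
\chi\Big(\sum\nolimits_{i,l} g_{il}(a_{il} + a_{li}^q + b_i^qb_l)\Big),
\]
with \(G\) and \(A\) running over \(\mathrm{Mat}_{j \times j}(E)\), and \(b\)
over \(E^j\). The variable \(a_{il}\) contributes the factor
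\(\chi((g_{il}^q + g_{li})a_{il}^q)\). So the sum over \(A\) is \((\#E)^{j^2}\)
if \(g_{li} = -g_{il}^q\) for all \(i,l\), and is zero otherwise. Fix
\(\theta \in \Fqq^\times\) with \(\theta^q = -\theta\). The surviving \(G\) are
the matrices \(\theta H\) with \(H\) Hermitian over \(\Fqq\). Bringing each \(H\)
to the form \(\mathrm{diag}(1,\ldots,1,0,\ldots,0)\) gives
\[
\#\Omega(j)(E) = \sum_H\sum_b \chi(\theta\,{}^tb^{[1]}Hb)
= \sum_H \tau^{\rank H}\,t^{2(j-\rank H)},
\quad\text{where }\; \tau = \sum_{c \in E}\chi(\theta c^{q+1}).
\]
For \(j = 1\), this is \(t^2 + (q-1)\tau\). But \(\Omega(1)\) is the curve
\(\FF(1)\) less one point, so \(\tau = \bar qt\) by \parref{curve}.
\end{proof}

\begin{Proposition}\label{count}
Let \(c(d,a)\) be the number of Hermitian isotropic \(a\)-dimensional subspaces
of \(V\). Then \(\FF(d)\) is counted by
\[
\sum\nolimits_{a=0}^d c(d,a)\prod\nolimits_{i=1}^{2d-2a}(t-\bar q^i).
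\]
\end{Proposition}

\begin{proof}
Sort the \(U\) by their largest Hermitian subspace. By \parref{coordinates},
this partitions \(\FF(d)\) into \(c(d,a)\) copies of \(\FF(d-a)^\circ\) for each
\(a\). So it suffices to show that \(\FF(d)^\circ\) is counted by
\(\prod_{i=1}^{2d}(t-\bar q^i)\).

By \parref{cells} and \parref{count-cell}, \(\FF(d)\) is counted by a monic
polynomial of degree \(2d\). By the partition and induction on \(d\), so is
\(\FF(d)^\circ\). Suppose \([U] \in \FF(d)^\circ\) is defined over
\(\mathbb{F}_{q^{2s}}\), that is, \(\phi^sU = U\). Then \(\phi^s\) fixes the
unique point \([v]\) above \([U]\), so \(s > 2d\) by \parref{cyclic}. The
polynomial counting \(\FF(d)^\circ\) therefore vanishes at the \(2d\) distinct
numbers \(\bar q,\bar q^2,\ldots,\bar q^{2d}\), and this determines it.
\end{proof}

\para{Proof of Theorem \ref{thm-B}}
By Theorem \ref{thm-A}, \(\FF\) is smooth and irreducible of dimension \(m+1\),
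with \(\omega_\FF \cong \sO_\FF((m+1)(q-1)-1)\). This is ample unless
\((m,q) = (0,2)\). By \parref{Z} and \parref{cyclic}, \(\kappa\) is dominant and
purely inseparable of degree \(q^{m(m+1)}\).

The numbers \(c(d,a)\) are classical, and are found as follows. A nonzero
isotropic vector over \(\Fqq\) either lies in \(W\), or has \(y \neq 0\), any
\(z\), and \(x\) subject to one affine \(\mathbb{F}_q\)-linear equation. There
are thus \((q^{2d}-1)(1+q^{2d+1})\) of them, and
\(c(d,1) = (1-\bar q^{2d})(1-\bar q^{2d+1})/(1-\bar q^2)\). Build isotropic flags
one line at a time using \parref{coordinates}, and divide by the number of
complete flags in \(\Fqq^a\). This gives \(c(d,0) = 1\) and, for \(a \geq 1\),
\[
c(d,a) =
\frac{\prod_{i=2d-2a+2}^{2d+1}(1-\bar q^i)}{\prod_{i=1}^a(1-\bar q^{2i})}
= (1-\bar q)^a\,[2a-1]_{\bar q}!!\,\gauss{2d+1}{2a}.
\]

Since \(\FF\) is smooth and projective, the eigenvalues of the \(q^2\)-Frobenius
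on its \(k\)-th cohomology have absolute value \(q^k\) by \cite{Deligne}. The
functions \(s \mapsto \lambda^s\) are linearly independent for distinct
\(\lambda\), so the trace formula shows that the polynomial in \parref{count} is
\(\sum_k (-1)^kb_k(\FF)t^k\). The \(q\)-binomial theorem reads
\[
\prod\nolimits_{i=1}^{2j}(t-\bar q^i) =
\sum\nolimits_{k=0}^{2j}(-1)^k\,\bar q^{\binom{2j+1-k}{2}}\gauss{2j}{k}t^k .
\]
Now take the coefficient of \(t^k\) in \parref{count}. The term \(a = 0\) gives
the first summand in Theorem \ref{thm-B}, and the term \(a = i+1\) gives the
summand indexed by \(i\). \qed

\medskip
For example, when \(m = 1\) and \(q = 2\), the cells contribute
\[
(t^4 - 10t^3 + 40t^2) + 5(t^2-2t) + 1,
\]
which gives the familiar Betti numbers \(1,10,45,10,1\) of the surface of lines
on a cubic threefold.

\section{Intermediate Jacobian}\label{section-jacobian}
The goal of this Section is Theorem \ref{thm-C}. Use the coordinates of
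\parref{coordinates} with \(d = m+1\), and write \(\FF = \FF(d)\) and
\(P_0 = \PP W\). Recall that a homomorphism of abelian varieties over \(\kk\) is
a purely inseparable isogeny if and only if it is bijective on \(\kk\)-points.

\para{Algebraic representatives}\label{algrep}
Let \(\CH_m(X)_{\mathrm{alg}} = \CH^{m+1}(X)_{\mathrm{alg}}\) be the group of
algebraically trivial \(m\)-cycle classes. It is generated by images of
Jacobians of curves under correspondences, so it is divisible. A homomorphism
\(\psi\) from this group to the points of an abelian variety is \emph{regular}
if, for each pointed smooth projective variety \((T,t_0)\) and each
\(\xi \in \CH^{m+1}(T \times X)\), the map
\(t \mapsto \psi(\xi_t - \xi_{t_0})\) comes from a morphism. The target of an
initial regular homomorphism, if there is one, is \(\Ab_X^{m+1}\): see
\cite{Murre}. Taking \(\xi = \mathbf{L}\) then gives a morphism
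\(\FF \to \Ab_X^{m+1}\), and so the homomorphism \(\mathbf{L}_*\) on
\(\Alb_\FF\).

\para{The curve}\label{C}
For each Hermitian hyperplane \(R \subset W\), the locus
\(C_R = \{U \supset R\} \subseteq \FF\) is a copy of \(\FF(1)\) passing through
\([P_0]\). Let \(\nu \colon C = \coprod_R C_R \to \FF\) be the evident map. Its
image is the union of the cells of dimension at most \(1\). By \parref{curve},
\(J = \prod_R \Jac_{C_R}\) is supersingular, has no points of order \(p\), and
has dimension
\[
\dim J = \frac{q^{2m+2}-1}{q^2-1}\cdot\frac{q(q-1)}{2}
= \frac12\bar q[2m+2]_{\bar q}.
\]

\begin{Proposition}\label{albanese}
The homomorphism \(\nu_* \colon J \to \Alb_\FF\) is surjective.
\end{Proposition}

\begin{proof}
Let \(Q\) be the cokernel, and let \(f \colon \FF \to Q\) be induced by the
Albanese morphism based at \([P_0]\). Then \(f(\nu(C)) = 0\), and \(f(\FF)\)
generates \(Q\). If \(Q \neq 0\), choose a nonzero point of \(f(\FF)\), and a
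hyperplane section of \(Q\) that contains it but not \(0\). Its preimage is a
nonzero effective divisor on \(\FF\) missing \(\nu(C)\), contrary to
\parref{meets}.
\end{proof}

\para{Projection from the plane}\label{projection}
Let \(\Gamma \subset C \times X\) be the pullback of \(\mathbf{L}\), with
projections \(\pi \colon \Gamma \to C\) and \(e \colon \Gamma \to X\). The map
\(\pi\) is a \(\PP^m\)-bundle. The reduced image \(Y\) of \(e\) is the union of
the cones \(X \cap \PP R^\perp\).

Since \(y = 0\) forces \(z = 0\) on \(X\), the \(y\)-coordinates define a
morphism \(X \setminus P_0 \to \PP^m\). The space \(R^\perp\) consists of the
vectors whose \(y\)-coordinate lies on a certain \(\Fqq\)-rational line, and
each such line arises from exactly one \(R\). Two things follow.

First, the cones are disjoint away from \(P_0\), and a point \([v] \notin P_0\)
of the cone indexed by \(R\) lies on just one plane of \(C_R\), namely
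\(\PP(R + \kk v)\). So \(e\) is an isomorphism over
\(Y^\circ = Y \setminus P_0\), and \(Y^\circ\) is an \(\AAA^m\)-bundle, with
fibres \(\PP U \setminus \PP R\), over the curve
\(C^\circ = \coprod_R (C_R \setminus [P_0])\). The complements of \(Y^\circ\) in
\(Y\) and in \(\Gamma\) both have dimension \(m\).

Second, \(X \setminus Y\) is the preimage of
\(B = \PP^m \setminus \PP^m(\Fqq)\). Let \(\tilde X \to B\) be the base change of
\(X \setminus Y \to B\) along the Frobenius morphism \(B \to B\),
\(s \mapsto s^{[1]}\). Then \(\tilde X \to X \setminus Y\) is finite flat of
degree \(q^m\), and is a universal homeomorphism.

\begin{Lemma}\label{bundle}
The morphism \(\tilde X \to B\) is a Zariski locally trivial
\(\AAA^{m+1}\)-bundle.
\end{Lemma}

\begin{proof}
Up to permuting coordinates, \(B\) is covered by the open set where \(s_1 = 1\)
and \(s_2^{q^2} \neq s_2\). Over it, substitute \(y_i = s_i^q\), and replace the
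fibre coordinate \(x_1\) by \(u = \sum_i s_ix_i\). The equation of \(\tilde X\)
becomes
\[
z^{q+1} + u^q + u + \sum\nolimits_{i=2}^d (s_i^{q^2} - s_i)x_i = 0 .
\]
This can be solved for \(x_2\), leaving \(z,u,x_3,\ldots,x_d\) free.
\end{proof}

\begin{Proposition}\label{chow}
The map \(\Gamma_* = e_*\pi^* \colon J(\kk) \to \CH_m(X)_{\mathrm{alg}}\) is
surjective.
\end{Proposition}

\begin{proof}
For an \(\AAA^a\)-bundle, pullback from \(\CH_{i-a}\) of the base to \(\CH_i\) of
the total space is surjective \cite[Proposition 1.9]{Fulton}. So
\(\CH_m(\tilde X) = 0\) by \parref{bundle}, and pulling back and pushing forward
shows that \(q^m\) kills \(\CH_m(X \setminus Y)\). Likewise, \(\CH_m(Y^\circ)\)
is generated by the fibres over \(C^\circ\). By the localization sequence
\cite[Proposition 1.8]{Fulton}, every \(\alpha \in \CH_m(X)\) thus satisfies
\[
q^m\alpha = \sum\nolimits_i n_i[P_i]
\]
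for some planes \(P_i\) parameterized by \(C\). If \(\alpha\) is algebraically
trivial, then it has degree \(0\). So \(\sum n_i = 0\), and
\(q^m\alpha = \sum n_i([P_i]-[P_0])\) is in the image of \(J(\kk)\). Conclude by
divisibility of \(\CH_m(X)_{\mathrm{alg}}\).
\end{proof}

\begin{Proposition}\label{cohomology}
For each prime \(\ell \neq p\), the map
\(\Gamma^* = \pi_*e^* \colon
\HH^{2m+1}(X,\mathbf{Z}/\ell) \to \HH^1(C,\mathbf{Z}/\ell)\)
is bijective.
\end{Proposition}

\begin{proof}
Omit coefficients and Tate twists. Passing to an \(\AAA^a\)-bundle shifts
compactly supported cohomology by \(2a\). Factor \(\Gamma^*\) as
\[
\HH^{2m+1}(X) \to \HH^{2m+1}(Y) \xrightarrow{e^*} \HH^{2m+1}(\Gamma)
\xrightarrow{\pi_*} \HH^1(C).
\]
By \parref{bundle},
\(\HH^i_c(X \setminus Y) = \HH^i_c(\tilde X) = \HH_c^{i-2m-2}(B)\). This vanishes
for \(i \leq 2m+2\), since \(B\) has no complete component. So the first arrow
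is bijective. The third is bijective by the projective bundle formula.

For the second, the complements of \(Y^\circ\) in \(Y\) and in \(\Gamma\) have no
cohomology in degree \(2m+1\), so \(\HH^{2m+1}_c(Y^\circ)\) surjects compatibly
onto \(\HH^{2m+1}(Y)\) and \(\HH^{2m+1}(\Gamma)\). As \(C^\circ\) omits one point
from each component of \(C\),
\[
\HH^{2m+1}_c(Y^\circ) \cong \HH^1_c(C^\circ) \cong \HH^1(C)
\cong \HH^{2m+1}(\Gamma).
\]
These groups are finite, so both surjections are bijective, and so is \(e^*\).
\end{proof}

Theorem \ref{thm-C} now follows from \parref{C} and the next statement.

\begin{Theorem}\label{result}
The intermediate Jacobian \(\Ab_X^{m+1}\) exists, and both maps in
\[
J \xrightarrow{\nu_*} \Alb_\FF \xrightarrow{\mathbf{L}_*} \Ab_X^{m+1}
\]
are purely inseparable isogenies. Furthermore,
\(\CH_m(X)_{\mathrm{alg}} \to \Ab_X^{m+1}(\kk)\) is bijective.
\end{Theorem}

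\begin{proof}
Let \(\psi\) be a regular homomorphism with target \(A\). Regularity, applied to
each \(C_R\), shows that \(\psi \circ \Gamma_*\) comes from a homomorphism of
abelian varieties \(f_\psi \colon J \to A\).

One regular homomorphism is
\(\rho = \Gamma^* \colon \CH^{m+1}(X)_{\mathrm{alg}} \to
\CH^1(C)_{\mathrm{alg}} = J(\kk)\),
since it takes families of cycles on \(X\) to families of line bundles on \(C\).
The endomorphism \(f_\rho\) of \(J\) is induced by the divisorial correspondence
\({}^t\Gamma \circ \Gamma\) on \(C \times C\). For \(\ell \neq p\), it therefore
acts on \(J[\ell] = \HH^1(C,\mu_\ell)\) as \(\Gamma^*\Gamma_*\). Here
\(\Gamma^*\) is bijective by \parref{cohomology}, and so is its Poincar\'e dual
\(\Gamma_*\). Thus \(\ker f_\rho\) has no points of order \(\ell\). It has none
of order \(p\) either, since \(J\) has none. A closed subgroup of an abelian
variety without points of prime order is a single point, so \(\ker f_\rho\) is
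infinitesimal.

Now choose a regular \(\psi\) for which the closed subgroup scheme
\(G = \ker f_\psi\) of \(J\) is minimal. For any regular \(\psi'\), the pair
\((\psi,\psi')\) is regular too, so \(G \subseteq \ker f_{\psi'}\). In
particular, \(G \subseteq \ker f_\rho\) is infinitesimal. By \parref{chow},
\(\psi\) takes values in the abelian subvariety \(f_\psi(J) \cong J/G\), so
assume that this is its target. Each \(f_{\psi'}\) then factors uniquely as
\(g \circ f_\psi\), and \(\psi' = g \circ \psi\) by \parref{chow} again. Hence
\(\psi\) is initial, and \(\Ab_X^{m+1} = J/G\).

The quotient map \(f_\psi\) is bijective on points. It equals both
\(\mathbf{L}_* \circ \nu_*\) and \(\psi \circ \Gamma_*\), in which \(\nu_*\) and
\(\Gamma_*\) are surjective by \parref{albanese} and \parref{chow}. So all four
maps are bijective on points.
\end{proof}

Cheng also shows that the maps
\(\mathbf{L}^* \colon \Ab_X^{m+1} \to \mathbf{Pic}^0_{\FF,\mathrm{red}}\) and
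\(\nu^* \colon \mathbf{Pic}^0_{\FF,\mathrm{red}} \to J\) are purely inseparable
isogenies. This follows as well: the composite
\(\nu^*\mathbf{L}^*\mathbf{L}_*\nu_* = f_\rho\) is bijective on points, and
\(\mathbf{Pic}^0_{\FF,\mathrm{red}}\), being dual to \(\Alb_\FF\), has the same
dimension as \(J\).

\end{document}
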